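\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
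\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Divided powers and invariants of representation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Vaccarino, the abelianized $n$-th divided power of a
free algebra is the ring of invariants of its $n$-dimensional
representations. We extend this isomorphism to all algebras whose
representation scheme is smooth, or is a local complete intersection
when $n!$ is invertible. For an arbitrary algebra on $m$ generators
over a field of characteristic $p$ we show that the defect is killed
by a power which is linear in $m$, whatever the relations and the
characteristic. For every $p$ and every $n\geq 2$ we show that both
injectivity and surjectivity can fail, and that for the kernel the
linear growth is optimal.
\end{abstract}

\maketitle

\section{Introduction}
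Let $\K$ be a commutative ring and let $R$ be a finitely generated
associative $\K$-algebra. The $n$-dimensional representations of $R$
form an affine scheme $\Rep_n(R)=\Spec V_n(R)$, on which $G=GL_n$
acts by conjugation. Write $\Gamma^n(R)^{ab}$ for the abelianization
of the $n$-th divided power of $R$. The determinant of the universal
representation induces a homomorphism
\[\delta_R:\Gamma^n(R)^{ab}\longrightarrow V_n(R)^{G}.\]
The main theorem of Vaccarino's paper \cite{V} says that $\delta_R$
is an isomorphism when $R$ is a free algebra and $\K$ is an infinite
field or $\Z$. In that case $\Rep_n(R)$ is an affine space. We first
prove the following generalization.

\begin{theorem}\label{A}
Let $\K$ be Noetherian. Then $\delta_R$ is an isomorphism in each of
the following cases:
\begin{enumerate}
\item[(a)] $\Rep_n(R)$ is smooth over $\K$;
\item[(b)] $\Rep_n(R)$ is a local complete intersection over $\K$ and
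$n!$ is invertible in $\K$;
\item[(c)] $R$ has a finite presentation such that the entries of the
relations, evaluated at generic $n\times n$ matrices, form a regular
sequence.
\end{enumerate}
The condition on $n!$ in {\rm(b)} is needed: without it the statement
fails over every field of characteristic $p$ with $0<p\leq n$.
\end{theorem}

With no hypothesis on $R$, the isomorphism survives up to a power
which does not depend on the relations or on the characteristic.

\begin{theorem}\label{B}
Let $\K$ be a regular ring of finite Krull dimension $e$, for instance
a field or $\Z$. Let $R$ be generated by $m$ elements and set
$N=n^2(mn^2+e+1)$. Then
\[(\ker\delta_R)^N=0.\]
If $\K$ has prime characteristic $p$ and $q\geq N$ is a power of $p$,
then $g^q$ lies in the image of $\delta_R$ for every $g\in V_n(R)^G$.
\end{theorem}

One would like $\delta_R$ to be an isomorphism for all $R$, at least
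when $p$ is large compared with $n$. We show that this is false for
every $p$.

\begin{theorem}\label{C}
Let $\K$ be a field of characteristic $p>0$, let $n\geq 2$ and
$N\geq 1$.
\begin{enumerate}
\item[(i)] There are a finite dimensional algebra $R$ on at most
$40N+3$ generators and an element $f\in\ker\delta_R$ with $f^N\neq0$.
\item[(ii)] There are a finite dimensional algebra $R$ and an element
$g\in V_n(R)^G$ such that none of $g,g^2,\dots,g^N$ lies in the image
of $\delta_R$.
\end{enumerate}
For odd $p$ one can take $R$, in both cases, to be the group algebra
of a finite group, and of a $p$-group if $n=2$.
\end{theorem}

\begin{corollary}\label{D}
Let $n\geq2$.
\begin{enumerate}
\item The map $\delta_R$ is an isomorphism for all finitely generated
$\K$-algebras $R$ if and only if $\K$ is a $\Q$-algebra.
\item Let $\K$ be a field of positive characteristic and let $\nu$ be
the least positive integer such that $(\ker\delta_R)^{\nu}=0$ for all
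$R$ on $m$ generators. Then
\[\frac{m-3}{40}<\nu\leq n^2(mn^2+1).\]
\end{enumerate}
\end{corollary}

\begin{remark}
The isomorphism in characteristic zero is due to Procesi \cite{Pr}.
The ring $\Gamma^n(R)^{ab}$ represents the determinants, or
pseudorepresentations, of Chenevier \cite{Ch}. Wang-Erickson
\cite{WE} proved that $\delta_R$ induces a finite universal
homeomorphism and, building on \cite{BC}, that it is an isomorphism at
multiplicity free points. Emerson and Morel \cite{EM} record the
question whether it is an isomorphism for group algebras. Luo
\cite{Luo} found by machine computation a group of order $32$ for
which injectivity fails with $n=p=2$. We know of no earlier group
with this property for odd $p$, of no earlier failure of surjectivity,
and of no earlier bound independent of the relations.
\end{remark}

\begin{remark}
We do not determine the best dependence on $n$ in Theorem \ref{B},
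nor the exact growth in $m$ of the exponent $q$, which is unbounded
and satisfies the stated upper bound. Our counterexamples do not
decide the case of commuting matrices, $R=\K[x_1,\dots,x_m]$.
\end{remark}

\section{Conventions and notation}
Algebras are associative and unital. Unadorned tensor products are
taken over $\K$.
\begin{itemize}
\item Invariants and cohomology are those of the group scheme
$G=GL_n$ over $\K$, see \cite{J}. We write $\HH^i(G,-)$ for
hypercohomology. Both commute with flat base change.
\item $F=\K\{x_1,\dots,x_m\}$ is the free algebra, $A$ is the
coordinate ring of $m$-tuples of $n\times n$ matrices, and $C=A^G$.
\item $\pi:F\to\Mat(n,A)$ sends $x_i$ to the $i$-th generic matrix.
\item For $R=F/I$ we denote by $J\subset A$ the ideal generated by
the entries of the matrices in $\pi(I)$. Thus $V_n(R)=A/J$.
\item $\Rep_n(R)$ is a \emph{local complete intersection} over $\K$
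if $J$ is generated by a regular sequence near each point of
$\Rep_n(R)$.
\item If $M$ is graded, $M_{>D}$ is the sum of its components of
degree greater than $D$.
\end{itemize}

\section{Divided powers and generic matrices}
By Roby's theorem \cite{Ro}, see also \cite[\S1]{Ch}, the
homomorphisms from $\Gamma^n(R)^{ab}$ to a commutative $\K$-algebra
$B$ correspond to the multiplicative polynomial laws $R\to B$ which
are homogeneous of degree $n$. We call these simply \emph{laws}. The
formation of $\Gamma^n(R)^{ab}$ commutes with any base change and
preserves surjections, and $\delta_R$ is natural in $R$.

\subsection{The free algebra}
\begin{theorem}[Donkin, Vaccarino]\label{free}
Let $\K$ be any commutative ring.
\begin{enumerate}
\item $H^i(G,A)=0$ for $i>0$, and the formation of $C$ commutes with
any base change.
\item The $\K$-algebra $C$ is generated by finitely many coefficients
of characteristic polynomials of words in the generic matrices.
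\item $\delta_F:\Gamma^n(F)^{ab}\to C$ is an isomorphism.
\end{enumerate}
\end{theorem}
Over $\Z$, part (1) holds because $A$ has a good filtration
\cite{Do2}, part (2) is in \cite{Do2,Se}, and part (3) is the theorem
of \cite{V}, which rests on Zubkov's work \cite{Zu}. The general case
follows by the universal coefficient theorem \cite[I.4.18]{J}. From
now on we view $\Gamma^n(F/I)^{ab}$ as a quotient of $C$.

\subsection{A presentation}\label{pres}
Let $I$ be generated by $r_1,\dots,r_s$. Let $S=\Sym(W)$ be the
coordinate ring of $s$ further generic matrices $y_1,\dots,y_s$ and
let $S_+$ be the ideal generated by $W$. We identify $W$ with
$\Mat(n,\K)^s$ by $(w_j)\mapsto\sum_j\tr(w_jy_j)$. The substitution
$y_j\mapsto\pi(r_j)$ makes $A$ an $S$-algebra. We denote by
$\mu:S\otimes A\to A$ the multiplication, which is equivariant.

\begin{lemma}\label{formal}
The kernel of $C\to\Gamma^n(R)^{ab}$ is $\mu((S_+\otimes A)^G)$.
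\end{lemma}
\begin{proof}
Let $F'$ be the free algebra on the $x_i$ and the $y_j$. Let
$\alpha,\beta:F'\to F$ fix the $x_i$, with $\alpha(y_j)=r_j$ and
$\beta(y_j)=0$. After any extension of scalars, the image of
$(\alpha,\beta)$ consists of the pairs of elements of $F$ with the
same image in $R$. So a law on $F$ factors through $R$ exactly when
its compositions with $\alpha$ and $\beta$ agree. By Theorem
\ref{free}(3), applied to $F$ and $F'$, the ring $\Gamma^n(R)^{ab}$ is
therefore the coequalizer of the two maps $(S\otimes A)^G\to C$ given
by $y_j\mapsto\pi(r_j)$ and $y_j\mapsto0$. Finally
$(S\otimes A)^G=C\oplus(S_+\otimes A)^G$.
\end{proof}

\subsection{Raising the dimension}
\begin{lemma}\label{prod}
The scheme $\Rep_n(R\times\K)$ is the disjoint union, for
$0\leq i\leq n$, of the bundles
$G\times^{GL_i\times GL_{n-i}}\Rep_i(R)$. The map
$\delta_{R\times\K}$ in dimension $n$ is the product of the maps
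$\delta_R$ in the dimensions $0,\dots,n$.
\end{lemma}
\begin{proof}
Decompose a representation by means of the idempotent $(1,0)$. This
gives the first claim, and shows that the invariants of the $i$-th
piece are $V_i(R)^{GL_i}$. On that piece the determinant of
$(r,\lambda)$ is $\det(r)\lambda^{n-i}$. Now use
$\Gamma^n(R\times\K)=\prod_i\Gamma^i(R)\otimes\Gamma^{n-i}(\K)
=\prod_i\Gamma^i(R)$.
\end{proof}

\section{Relations: the Koszul complex}
We keep the notation of \S\ref{pres}. For an $S$-module $M$ with a
compatible $G$-action let $\Kos(M)$ be the Koszul complex, with
$\Lambda^jW\otimes M$ in degree $-j$. There are natural maps
$A\to\Kos(A)\to A/J$.

\begin{proposition}\label{kos}
The map $C\to\HH^0(G,\Kos(A))$ is surjective and induces an
isomorphism $\Gamma^n(R)^{ab}\cong\HH^0(G,\Kos(A))$. Under it,
$\delta_R$ is the map induced by $\Kos(A)\to A/J$.
\end{proposition}
\begin{proof}
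Call a $G$-module $M$ \emph{admissible} if
$H^i(G,S^{\otimes a}\otimes M)=0$ for all $i>0$ and $a\geq0$. By
Theorem \ref{free}(1), $A$ is admissible. If $M$ is admissible, so are
the direct summands $\Sym^bW\otimes M$ and $S_+\otimes M$ of
$S\otimes M$. We claim that for admissible $M$
\begin{equation}\label{van}
H^i(G,\Lambda^jW\otimes M)=0\qquad\text{if } i\geq j\geq1.
\end{equation}
Indeed the exact sequence
\[0\to\Lambda^jW\to\Lambda^{j-1}W\otimes\Sym^1W\to\dots\to\Sym^jW\to0\]
splits over $\K$, so it gives a right resolution of
$\Lambda^jW\otimes M$. Its term in position $a$, for $0\leq a<j$, is
$\Lambda^{j-1-a}W\otimes\Sym^{a+1}W\otimes M$. By induction on $j$
this term has no cohomology in degrees above $j-1-a$, and
(\ref{van}) follows.

If $M$ is moreover an $S$-module, (\ref{van}) gives
$\HH^0(G,\Kos(M)/M)=0$. Hence
\begin{equation}\label{onto}
M^G\to\HH^0(G,\Kos(M))\quad\text{is surjective.}
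\end{equation}
This applies to $M=A$. To find the kernel in that case, let $S$ act
on the first factor of $S\otimes A$ and put $M'=\ker\mu$. We get an
exact sequence
\[0\to\Kos(M')\to\Kos(S\otimes A)\to\Kos(A)\to0.\]
The inclusion of $1\otimes A$ in the middle term is a
quasi-isomorphism, whose inverse is given by $y_j\mapsto0$. The map
$\psi\mapsto\psi-1\otimes\mu(\psi)$ is an isomorphism of $G$-modules
$S_+\otimes A\to M'$, so $M'$ is admissible. By (\ref{onto}) for $M'$,
the kernel of $C\to\HH^0(G,\Kos(A))$ is the image of $(M')^G$ under
$y_j\mapsto 0$. This image is $\mu((S_+\otimes A)^G)$, and Lemma
\ref{formal} gives the isomorphism. The last statement holds because
the two maps agree on $C$.
\end{proof}

\begin{remark}
Koszul complexes were combined with good filtrations by Donkin
\cite{Do1}. Related arguments, for derived representation schemes of
groups and for Langlands parameters, appear in \cite{Zh} and
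\cite[Ch.~VIII]{FS}.
\end{remark}

\section{Complete intersections}
In case (c) of Theorem \ref{A} the complex $\Kos(A)$ resolves $A/J$,
so Proposition \ref{kos} gives the result. In cases (a) and (b) we
shall find, locally over $\Spec C$, an equivariant subcomplex of
$\Kos(A)$ which resolves $A/J$.

\subsection{Localization}
Choose $r_1,\dots,r_s\in I$ whose entries generate $J$ and put
$R_0=F/(r_1,\dots,r_s)$. The map $\delta_{R_0}$ is a surjection
followed by $\delta_R$, so it suffices to treat $R_0$. We assume
$R=R_0$.

Fix a maximal ideal of the Noetherian ring $C$. Let $C'$ be a complete
Noetherian local ring with algebraically closed residue field $k$
which is faithfully flat over the localization of $C$ at this ideal.
It suffices to show that $\delta_R\otimes_CC'$ is bijective. Put
$A'=A\otimes_CC'$ and $J'=JA'$, so that $(A')^G=C'$.

The closed fibre of $\Spec A'\to\Spec C'$ contains a unique closed
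orbit, that of a semisimple representation
$\rho:k\otimes F\to\Mat(n,k)$, see \cite{Ar}. Closed $G$-stable subsets
of $\Spec A'$ have closed image in $\Spec C'$, see \cite{Se,Al}.
Therefore
\begin{equation}\label{supp}
\text{every nonempty closed $G$-stable subset of $\Spec A'$ contains }\rho.
\end{equation}
If $\rho$ does not kill $I$, then $J'=A'$ by (\ref{supp}). In that
case $\Kos(A')$ is exact and both sides of $\delta_R\otimes_CC'$
vanish. So assume that $\rho$ kills $I$, regard $k$ as an $A'$-algebra
through $\rho$, and consider the surjection
\[\lambda:W\otimes k=\Mat(n,k)^s\longrightarrow J'\otimes_{A'}k.\]

Let $\bar R\subset\Mat(n,k)$ be the image of $\rho$, a semisimple
algebra. Let $\mathcal{E}_0\subset\End(\Mat(n,k))$ be the span of the
operators $w\mapsto awb$ with $a,b\in\bar R$. Let $\mathcal{E}$ be the
algebra generated by $\mathcal{E}_0$ and the operators
$w\mapsto\tr(aw)b$ with $a,b\in\bar R$.

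\begin{lemma}\label{idem}
In cases {\rm(a)} and {\rm(b)} there is an idempotent
$\eta\in\Mat(s,\mathcal{E})$ whose kernel on $W\otimes k$ is
$\ker\lambda$.
\end{lemma}
\begin{proof}
(a) By smoothness, the differential embeds $J'\otimes_{A'}k$ in
$\Omega_{A/\K}\otimes_Ak=\Mat(n,k)^m$. Let $T$ be the composition of
$\lambda$ with this embedding. By the Leibniz rule and the identity
$\tr(wa\,dx_i\,b)=\tr(bwa\,dx_i)$, the map $T$ is an $m\times s$ matrix
over $\mathcal{E}_0$. The algebra $\mathcal{E}_0$ is a quotient of
$\bar R\otimes_k\bar R^{op}$, so it is semisimple. Hence $TT'T=T$ for
some matrix $T'$ over $\mathcal{E}_0$. Take $\eta=T'T$.

(b) Write $k^n=\bigoplus_iU_i\otimes_k M_i$, where the $U_i$ are the
simple $\bar R$-modules. The stabilizer of $\rho$ is
$H=\prod_iGL(M_i)$. Each $\dim M_i$ is invertible in $k$, so the trace
form is nondegenerate on $\bar R$ and
\[\Mat(n,k)=\bar R\oplus\bar R^{\perp},\qquad
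\bar R^{\perp}=\bigoplus_{i,j}\Hom(U_j,U_i)\otimes_k L_{ij}.\]
Here $L_{ij}=\Hom(M_j,M_i)$ for $i\neq j$ and
$L_{ii}=\mathfrak{sl}(M_i)$. The group $H$ acts trivially on $\bar R$,
and the nonzero $L_{ij}$ are simple, nontrivial and pairwise
nonisomorphic. The operators $w\mapsto\tr(aw)b$ span $\End(\bar R)$
and vanish on $\bar R^\perp$. On $\bar R^{\perp}$ the algebra
$\mathcal{E}_0$ induces every element of
$\prod_{i,j}\End(\Hom(U_j,U_i))$. Thus $W\otimes k$ is a semisimple
$H$-module and all its $H$-endomorphisms lie in
$\Mat(s,\mathcal{E})$. Since $\ker\lambda$ is $H$-stable, the lemma
follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}(a) and (b)}
The generators of $\mathcal{E}$ lift to equivariant $A'$-linear
operators on $\Mat(n,A')$: lift $a$ and $b$ to $C'\otimes F$ and use
the same formulas. So $\eta$ lifts to an equivariant endomorphism
$\varphi$ of $W\otimes A'$. The characteristic polynomial of $\varphi$
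has coefficients in $(A')^G=C'$ and reduces to $t^a(t-1)^b$ over $k$.
By Hensel's lemma it is a product of two comaximal monic polynomials
lifting these factors. By the Cayley--Hamilton theorem, $C'[\varphi]$
then contains an idempotent lifting $\eta$. Its image $P$ is a
$G$-stable direct summand of $W\otimes A'$, and $P\to J'$ induces an
isomorphism on the fibres at $\rho$.

The cokernel of $P\to J'$ has closed $G$-stable support. By Nakayama's
lemma the support misses $\rho$, so the cokernel is zero by
(\ref{supp}). In both cases $J'$ is locally generated by a regular
sequence. So $P/J'P\to J'/J'^2$ is a surjection of locally free
$A'/J'$-modules. Its kernel vanishes at $\rho$, hence everywhere by
(\ref{supp}). Thus at each point of $\Spec A'/J'$ a local basis of $P$
maps to a minimal system of generators of $J'$, which is a regular
sequence. It follows that the subcomplex
$\Lambda^{\bullet}P\subset\Kos(A')$ resolves $A'/J'$.

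Consequently the composition
\[\HH^0(G,\Lambda^\bullet P)\longrightarrow\HH^0(G,\Kos(A'))
\longrightarrow(A'/J')^G\]
is bijective. The first arrow is surjective, because the surjection
$C'\to\HH^0(G,\Kos(A'))$ of Proposition \ref{kos} factors through it.
So the second arrow is bijective, and this arrow is
$\delta_R\otimes_CC'$.\qed

\begin{example}
Case (a) contains all finitely generated formally smooth algebras.
Case (b) contains the group algebra over $\Z[1/n!]$ of the fundamental
group of a closed orientable surface of genus $g\geq2$. Indeed its
representation scheme is a fibre of a map $GL_n^{2g}\to SL_n$, and it
has dimension $(2g-1)n^2+1$ over every field \cite{LS}.
\end{example}

\subsection{Bad characteristics}
We prove the last sentence of Theorem \ref{A}. Let $\K$ be a field of
characteristic $p$ with $0<p\leq n$. By \cite{Ra} there is a
multilinear noncommutative polynomial $c$, of degree $d>0$, whose
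values on $p\times p$ matrices are scalar and not all zero. Let $r$ be
the sum of $n^2$ copies of $c$ in disjoint sets of variables, and let
$R=F/(r)$.

Let $i\leq n$. Choose tuples $\xi_1,\dots,\xi_v$ of $i\times i$
matrices such that the $c(\xi_j)$ form a basis of the span of all
values of $c$. The cone $\Rep_i(R)$ is defined by $v\leq n^2$
equations. It meets the $v$-dimensional linear space of the points
$(t_1\xi_1,\dots,t_v\xi_v,0,\dots,0)$ only at the origin, so it has
codimension $v$. By Lemma \ref{prod}, $\Rep_n(R\times\K)$ is a local
complete intersection.

In dimension $p$ we have $\pi(r)=f\cdot1$ with $0\neq f\in C$, and
$J=fA$. The ideal of Lemma \ref{formal} is spanned in degree $d$ by
$\tr\pi(r)=pf=0$. So $f$ gives a nonzero element of $\ker\delta_R$. By
Lemma \ref{prod}, $\delta_{R\times\K}$ is not injective in dimension
$n$.\qed

\section{A uniform bound}
Theorem \ref{B} can be checked after a faithfully flat extension of
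each local ring of $\K$. So in this section $\K$ is a complete regular
local ring of dimension at most $e$, with infinite residue field. Then
$X=\Spec A$ is regular, integral and excellent. If $J=0$ then
$\delta_R$ is bijective by Theorem \ref{free}(3), so we assume
$J\neq0$.

Let $b:Y\to X$ be the normalized blowup of $J$ and let $L=J\OO_Y$, an
invertible ideal. Since $G$ is smooth, its action lifts to $Y$. We
work in the derived category of quasi-coherent sheaves on $[X/G]$,
that is, of $A$-modules with a compatible $G$-action. Cohomology
sheaves, duals of perfect complexes and direct images may be computed
after forgetting the action.

\begin{lemma}\label{split}
The map $\OO_X\to Rb_*\OO_Y$ has a $G$-equivariant left inverse.
\end{lemma}
\begin{proof}
The complex $Rb_*\OO_Y$ is perfect because $X$ is regular. Let
$\mathcal{Q}\to\OO_X$ be the dual of our map. By Grothendieck duality,
after forgetting the action it is the trace map
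$Rb_*b^!\OO_X\to\OO_X$. The dualizing complex $b^!\OO_X$ has no
cohomology in negative degrees, and in degree zero its cohomology is a
torsion free sheaf $\omega_Y$ of rank one. So $\mathcal{Q}$ has no
cohomology in negative degrees, and
$H^0(\mathcal{Q})=b_*\omega_Y\to\OO_X$ is injective. This map is also
surjective, which is the theorem of Lipman and Teissier that regular
rings are pseudo-rational \cite[\S4]{LT}. Hence the equivariant
composition $\tau^{\leq0}\mathcal{Q}\to\mathcal{Q}\to\OO_X$ is an
isomorphism. Dualize it.
\end{proof}

\begin{lemma}\label{red}
Let $s=mn^2+e+1$. There are $r_1,\dots,r_s\in I$ such that the entries
of the $\pi(r_j)$ generate $L$.
\end{lemma}
\begin{proof}
For $y\in Y$, the $r\in I$ such that no entry of $\pi(r)$ generates
$L_y$ form a proper $\K$-submodule $I_y$ of $I$. As the residue field
is infinite, $I$ is not a finite union of proper submodules. Given
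$r_1,\dots,r_{j-1}$, let $Z$ be the closed set where their entries do
not generate $L$. Choose $r_j$ outside $I_y$ for all generic points
$y$ of $Z$. Each step lowers the dimension of $Z$, and
$\dim Y\leq mn^2+e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal{K}=\Kos(A)$ be the Koszul complex of the relations of
Lemma \ref{red}, and let $R_0=F/(r_1,\dots,r_s)$. The module $W$ has
rank $n^2s=N$. The complex $b^*\mathcal{K}$ contains the equivariant
subcomplex $\mathcal{K}'$ with terms $\Lambda^jW\otimes L^{N-j}$,
$0\leq j\leq N$. This is a twist of the Koszul complex of the
surjection $W\otimes L^{-1}\to\OO_Y$, so it is exact. The composition
\[J^N\to A\to\mathcal{K}\to\mathcal{K}\otimes_A Rb_*\OO_Y=Rb_*b^*\mathcal{K}\]
factors through $Rb_*\mathcal{K}'=0$. By Lemma \ref{split} the last
arrow has a left inverse, so $J^N\to\mathcal{K}$ is zero. Thus
$A\to\mathcal{K}$ factors through a morphism $A/J^N\to\mathcal{K}$.
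The composition of the latter with $\mathcal{K}\to A/J$ is a map of
$A$-modules sending $1$ to $1$, so it is the projection.

Apply $\HH^0(G,-)$, use Proposition \ref{kos} for $R_0$, and compose
with $\Gamma^n(R_0)^{ab}\to\Gamma^n(R)^{ab}$. We obtain maps
\[C\longrightarrow(A/J^N)^G\xrightarrow{\ \sigma\ }\Gamma^n(R)^{ab}
\xrightarrow{\ \delta_R\ }(A/J)^G\]
in which both compositions of two consecutive arrows are the natural
maps.

The kernel of $\delta_R$ is the image of $J\cap C$. Since
$(J\cap C)^N$ vanishes in $A/J^N$, we get $(\ker\delta_R)^N=0$. Now let
$\K$ have characteristic $p$ and let $a\in A$ represent
$g\in(A/J)^G$. The coaction changes $a$ by an element of
$J\otimes\K[G]$, so it changes $a^q$ by an element of
$J^q\otimes\K[G]$. For $q\geq N$ it follows that $a^q$ is invariant
modulo $J^N$, and $g^q=\delta_R(\sigma(a^q))$.
\end{proof}

\begin{remark}
The use of the exact subcomplex $\mathcal{K}'$ together with a
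splitting of $\OO_X\to Rb_*\OO_Y$ is taken from the proof of the
Brian\c{c}on--Skoda theorem by Ma, McDonald, R.G. and Schwede
\cite{MMRS}. What we add is the equivariance of the splitting and the
passage to divided powers.
\end{remark}

\section{Symmetric tensors in characteristic $p$}
In this section $n=2$ and $\K=\Fp$. In the proofs we extend scalars to
an algebraic closure. For odd $p$ we also allow $A$ to be the
coordinate ring of $m$ generic \emph{traceless} matrices, with $C=A^G$
as before.

Let $V=\K^2$, with basis $e_1,e_2$, and let
$TS^k(V)\subset V^{\otimes k}$ be the space of symmetric tensors. Call
$k$ \emph{good} if $k+1=ap^b$ with $1\leq a\leq p$. By Lucas' theorem,
no $\binom ki$ with $0\leq i\leq k$ is then divisible by $p$, so
$TS^k(V)\to\Sym^kV$ is an isomorphism. Hence, for good $k$, the module
$\Sym^kV$ is self-dual over $SL_2$, and $TS^k(V)$ has a $G$-stable
complement in $V^{\otimes k}$, namely the kernel of
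$V^{\otimes k}\to\Sym^kV$.

\begin{definition}
Let $Q>1$ be a power of $p$. Put $\ell=Q-1$ and
$E=\End(V^{\otimes\ell})=\Mat(2,\K)^{\otimes\ell}$. Let $\eps\in E^G$
be the projection onto $TS^{\ell}(V)$ along the above complement. We
set
\[\fn=\{\beta(\eps)\,:\,\beta\in\Hom_G(E,A)\}.\]
This is a homogeneous ideal of $C$.
\end{definition}

\begin{lemma}\label{sep}
A homogeneous $SL_2$-invariant polynomial $\Psi$ on $E$ with
$0<\deg\Psi<Q$ vanishes at $\eps$.
\end{lemma}
\begin{proof}
By Vandermonde's determinant the tensors
$v_a=(e_1+ae_2)^{\otimes\ell}$, $a\in\mathbb{F}_Q$, form a basis of
$TS^\ell(V)$. Write $\eps=\sum_a\eps_a$, where $\eps_a$ fixes $v_a$ and
kills $\ker\eps$ and the other basis vectors. For $c\in\mathbb{F}_Q$
the transformation $e_1\mapsto e_1+ce_2$, $e_2\mapsto e_2$ conjugates
$\eps_a$ to $\eps_{a+c}$. So the polynomial $\Psi(\sum_at_a\eps_a)$ is
invariant under translation of the indices, and it is a linear
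combination of orbit sums of monomials. A monomial fixed by all
translations has degree divisible by $Q$. Hence every orbit that
occurs has size divisible by $p$. Set all $t_a=1$.
\end{proof}

\begin{lemma}\label{hab}
Let $k$ be good. Let $M$ be a finite dimensional $SL_2$-module whose
weights are at most $2k$, and let $h\in M$ be a nonzero invariant.
There is an $SL_2$-linear map $M\to\End(\Sym^kV)$ sending $h$ to the
identity.
\end{lemma}
\begin{proof}
Let $T$ be the diagonal torus and let $\lambda$ be a $T$-invariant
linear form on $M$ with $\lambda(h)=1$. Sending $v$ to the function
$\gamma\mapsto\lambda(\gamma^{-1}v)$ gives an equivariant map
$M\to\K[SL_2/T]$ with $h\mapsto1$. The target is the increasing union
of the spaces $F_j\cong\Sym^jV^*\otimes\Sym^jV^*$ of forms of degree
$j$ in each of the two columns. The inclusion $F_{j-1}\subset F_j$ is
multiplication by the determinant, and
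$F_j/F_{j-1}\cong\Sym^{2j}V^*$. Every nonzero submodule of this
quotient contains a vector of weight $2j$. So $M$ maps into
$F_k\cong\End(\Sym^kV)$. The only invariants in $F_k$ are the
constants, so $1$ corresponds to a nonzero multiple of the identity.
\end{proof}

\begin{proposition}\label{key}
Divide the generic matrices into any number of disjoint blocks. Let
$\tau=\prod_i\tau_i$, where $\tau_i$ is a nonzero homogeneous invariant
of the $i$-th block, of degree less than $Q/2$. Then $\tau\notin\fn$.
\end{proposition}
\begin{proof}
The integer $k=Q-Q/p-1$ is good and $\deg\tau_i\leq k$. Write
$A=\bigotimes_iA_i$ according to the blocks. The homogeneous component
of $A_i$ containing $\tau_i$ has weights at most $2k$. So Lemma
\ref{hab} gives $SL_2$-linear maps $\varphi_i:A_i\to\End(\Sym^kV)$ with
$\varphi_i(\tau_i)=1$. Composition of endomorphisms gives an
$SL_2$-linear map
\[\varphi:A\to\End(\Sym^kV),\qquad
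a_1\otimes a_2\otimes\cdots\mapsto\varphi_1(a_1)\varphi_2(a_2)\cdots,\]
with $\varphi(\tau)=1$. Suppose $\tau=\beta(\eps)$. Then
$\det\circ\,\varphi\circ\beta$ is a homogeneous invariant on $E$, of
degree $k+1<Q$, with value $1$ at $\eps$. This contradicts Lemma
\ref{sep}.
\end{proof}

\begin{remark}
Lemma \ref{hab} is the rank one case of the main step in Haboush's
proof of geometric reductivity \cite{Ha}. Lemma \ref{sep} follows the
method of Elmer and Kohls \cite{EK}. That an ideal of a classical ring
of invariants need not be contracted from the polynomial ring, in any
positive characteristic, was shown by other means in \cite{HJPS}.
\end{remark}

\section{Counterexamples}
We keep the setting of the previous section. We first construct
suitable ideals of $C$, and then turn their generators into relations.

\subsection{Frames}
Let $x,y$ be two of the generic matrices. Let $\Delta(x,y)$ be the
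determinant of the coordinates of $1,x,y,xy$ in the standard basis of
$\Mat(2,\K)$, and let $\kappa(x,y)=[[x,y],x]$. Then $\Delta(x,y)$ and
$\det\kappa(x,y)$ are homogeneous invariants of degrees $4$ and $6$.
They are nonzero, as one sees at $(e_{12},e_{21})$ and at
$(e_{11},e_{12}+e_{21})$ respectively. They do not change when scalars
are added to $x$ and $y$, so they are nonzero in the traceless case
too.

If $\tr c=0$, the polarized Cayley--Hamilton identity reads
$ac+ca=\tr(a)c+\tr(ac)$. Taking $c=[x,y]$ gives
\begin{equation}\label{abs}
\tr(a)\,\kappa(x,y)=\bigl[\,a[x,y]+[x,y]a,\ x\,\bigr].
\end{equation}
So if $h$ is a linear combination of products of at most $j$ traces of
words, and $\kappa$ is a product of $j$ matrices of the form
$\kappa(x,y)$, then $h\kappa\in\pi(F)$. This is a variant of
Razmyslov's device for absorbing traces.

A \emph{frame} $P$ is a list of $\ell$ pairs $(x_j,y_j)$ of generic
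matrices, in which a pair may be repeated. Put
$\Delta_P=\prod_j\Delta(x_j,y_j)$. Let $\B_P\subset(E\otimes A)^G$ be
the set of tensors $b_1\otimes\dots\otimes b_\ell$ with
$b_j\in\{1,x_j,y_j,x_jy_j\}$. Cramer's rule in each factor gives
\begin{equation}\label{cra}
\Delta_P\,v=\sum_{b\in\B_P}\beta_b(v)\,b\qquad(v\in E)
\end{equation}
for unique linear maps $\beta_b:E\to A$. By uniqueness they are
equivariant. We fix $w\in E$ with $\tr(\eps w)=1$.

\subsection{Two ideals}
\begin{definition}
A \emph{datum} consists of a product $\kappa$ of $j\geq1$ matrices of
the form $\kappa(x,y)$, of finitely many invariants $h_1,h_2,\dots$,
each a linear combination of products of at most $j$ traces of words,
and of an integer $D\geq1$. We write $u=\det\kappa$, and $\fh$ for the
ideal of $C$ generated by the $h_i$.
\end{definition}

\begin{proposition}\label{data}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] For $m=40N+2$ there are a datum and an element
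$f\in C\cap u\fh A$ such that $f^N\notin\fh+C_{>D}$.
\item[(ii)] For some $m$ there are a datum and an element $g\in A$,
invariant modulo $u\fh A$, such that
$g^i\notin C+\sqrt{\fh A}+A_{>D}$ for $1\leq i\leq N$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{free}(2), the multilinear invariant
$\tr(\eps(a_1\otimes\dots\otimes a_\ell))$ is a linear combination of
products of at most $\ell$ traces of words in the $a_j$. We use this
in both parts.

(i) Divide the matrices into $M=20N+1$ pairs. Since $10N/M<1/2$, we
can choose $Q$ so large that $10N\lceil\ell/M\rceil<Q/2$. Let $P$ be a
frame in which each of these pairs occurs at most
$\lceil\ell/M\rceil$ times. Take
\[\kappa=\prod_{j=1}^{\ell}\kappa(x_j,y_j),\qquad
h_b=\tr(\eps b)\quad(b\in\B_P),\qquad f=u\Delta_P,\qquad D=\deg f^N.\]
By (\ref{cra}) with $v=w$ we have $\Delta_P=\sum_b\beta_b(w)h_b$, so
$f\in u\fh A$. The map $v\mapsto\tr(vb)$ is equivariant, so
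$\fh\subset\fn$. The element $f^N$ is a product of homogeneous
invariants of the $M$ pairs, each of degree at most
$10N\lceil\ell/M\rceil$. By Proposition \ref{key}, $f^N\notin\fn$.
Since $\fn$ is homogeneous, $f^N\notin\fn+C_{>D}$.

(ii) Choose $Q>24N$. Take $3\ell$ disjoint pairs, forming three frames
$P,P',P''$, and one further generic matrix $z_b$ for each $b\in\B_P$.
Let $\kappa$ be the product of the $3\ell$ matrices $\kappa(x_j,y_j)$.
Let $(x,y)$ be one of the pairs and put
\[\theta=\sum_{b\in\B_P}\tr(z_by)\,b\ \in(E\otimes A)^G.\]
For $b'\in\B_{P'}$ and $b''\in\B_{P''}$ let
\[h_{b',b''}=\tr(\theta b')\tr(\eps b'')-\tr(\eps b')\tr(\theta b'').\]
This is a linear combination of products of at most
$2\ell+1\leq3\ell$ traces. Finally set
\[\sigma=u\Delta_{P'}\Delta_{P''},\qquad g=\sigma\tr(\theta w),\qquad
\tau=\sigma\Delta_P\tr(xy),\qquad D=\deg\tau^N.\]
Multiply $uh_{b',b''}$ by $\beta_{b'}(v)\beta_{b''}(w)$ and sum over
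$b',b''$. By (\ref{cra}) we get
$\sigma\tr(\theta v)\equiv g\tr(\eps v)$ modulo $u\fh A$ for every
$v\in E$. That is, $\sigma\theta\equiv g\eps$. Since $\sigma\theta$
and $\eps\neq0$ are invariant, $g$ is invariant modulo $u\fh A$.

Let $\alpha:A\to A[t]$ fix the pairs and send $z_b$ to
$t\beta_b(\eps)x$. By (\ref{cra}),
$\alpha(\theta)=t\tr(xy)\Delta_P\,\eps$. So $\alpha$ kills $\fh$, hence
also $\sqrt{\fh A}$, and $\alpha(g)=t\tau$. Each $\beta_b(\eps)$ lies
in $\fn$. So for $\psi\in C$ and $i\geq1$, the coefficient of $t^i$ in
$\alpha(\psi)$ lies in $\fn$. Moreover
$\alpha(A_{>D})\subset A_{>D}[t]$. If
$g^i\in C+\sqrt{\fh A}+A_{>D}$ with $1\leq i\leq N$, it follows that
$\tau^i\in\fn+A_{>D}$, and then $\tau^i\in\fn$ by homogeneity. But
$\tau^i$ is a product of homogeneous invariants of the pairs, each of
degree at most $12N<Q/2$. This contradicts Proposition \ref{key}.
\end{proof}

\subsection{Algebras}
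\begin{proof}[Proof of Theorem \ref{C}(i) and (ii)]
By flat base change we may assume $\K=\Fp$. By Lemma \ref{prod} we may
assume $n=2$, at the cost of one generator. Given a datum, use
(\ref{abs}) to choose $r_i\in F$ with $\pi(r_i)=h_i\kappa$. Let $R$ be
the quotient of $F$ by the $r_i$ and by all words of length $D+1$. It
is finite dimensional, and
\[u\fh A\subset J\subset\fh A+A_{>D}.\]
The kernel of $C\to\Gamma^2(R)^{ab}$ is contained in $\fh+C_{>D}$.
Indeed, by Lemma \ref{formal} it is spanned by the $\mu(\psi)$ with
$\psi\in(S_+\otimes A)^G$ homogeneous in each $y_j$. If $\psi$ involves
the variable belonging to some $r_i$, then $\mu(\psi)\in h_iC$.
Otherwise $\mu(\psi)\in C_{>D}$. The image of $\delta_R$ is the image
of $C$ in $A/J$. So the two parts of Proposition \ref{data} give the
two statements.
\end{proof}

\begin{remark}
If in (ii) we omit the words of length $D+1$, then
$\sqrt J\subset\sqrt{\fh A}$. So for this finitely presented algebra
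the invariant functions $g,\dots,g^N$ are not polynomials in the
coefficients of characteristic polynomials even on the \emph{reduced}
representation variety.
\end{remark}

\begin{proof}[Proof of Corollary \ref{D}]
Part (2) follows from Theorems \ref{B} and \ref{C}(i). For (1), over a
$\Q$-algebra taking invariants is exact. So $C\to(A/J)^G$ is onto, and
each element of $J^G$ lies in $\mu((W\otimes A)^G)$ for some finite
set of relations. By Lemma \ref{formal}, $\delta_R$ is bijective. Any
other $\K$ has a quotient field $\K/\mathfrak{m}$ of positive
characteristic. Let $R$ be the algebra of Theorem \ref{C}(ii) over
$\K/\mathfrak{m}$. Regarding $R$ as a $\K$-algebra changes neither
$V_n(R)^G$ nor the image of $\delta_R$.
\end{proof}

\subsection{Finite groups}
Let $p$ be odd and write $\Theta(a)=a-\frac12\tr(a)$ for a $2\times2$
matrix $a$. We use the following result of \cite[\S\S2--3]{Pi}.

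\begin{theorem}[Pink]\label{pink}
Let $\mathcal{G}$ be a closed pro-$p$ subgroup of $SL_2$ over a complete
Noetherian local ring with residue field $\Fp$. Let $L$ be the closed
additive group generated by $\Theta(\mathcal{G})$. Then
$[L,L]\subset L$, $\tr(L\cdot L)L\subset L$ and
$[L,L]\subset\Theta(\mathcal{G})$.
\end{theorem}

\begin{proof}[End of the proof of Theorem \ref{C}]
Properties (i) and (ii) pass from a retract of an algebra to the
algebra itself. For a group $H$, the algebra $\K[H]\times\K$ is a
retract of $\K[H\times\Z/2]$. So by Lemma \ref{prod} we may again
assume $n=2$ and $\K=\Fp$.

Let $A$ be the coordinate ring of generic traceless matrices
$\xi_1,\dots,\xi_m$, let $\hat A$ be its completion at the origin, and
take a datum from Proposition \ref{data}. The square of a traceless
matrix is scalar. An element $a\equiv1$ of $SL_2$ over a complete
local $\Fp$-algebra satisfies
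\begin{equation}\label{sqrt}
a=\sqrt{1+\Theta(a)^2}+\Theta(a).
\end{equation}
Let $\mathcal{G}\subset SL_2(\hat A)$ be the pro-$p$ group generated by
the elements $\sqrt{1+\xi_i^2}+\xi_i$. It lies in the completion of the
graded algebra $T=\Mat(2,A)^G$. Let $H$ be its image in the finite ring
$\bar T=T/(\fh T+T_{>D})$. This is a finite $p$-group, with generators
$\gamma_1,\dots,\gamma_m$. Put $R=\Fp[H]$.

\emph{Relations in $H$.} Let $L$ be as in Theorem \ref{pink}. The ring
$O=\{a\in\hat A: aL\subset L\}$ contains $\tr(L\cdot L)$. For traceless
$a,b$ we have $2ab=\tr(ab)+[a,b]$, so $O+L$ is a ring. Hence $O$
contains the traces of all words in the $\xi_i$, and so it contains the
$h_i$. Let $\kappa_0=\kappa(x,y)$ be a factor of $\kappa$. Then
$h_i\kappa_0=[[x,y],h_ix]\in[L,L]$. So $h_i\kappa_0=\Theta(w_i)$ for
some $w_i\in\mathcal{G}$. By (\ref{sqrt}), $w_i$ maps to $1$ in $H$.

\emph{A map $A/u\fh A\to V_2(R)$.} Let $\gamma^{(2)}\in\Gamma^2(R)^{ab}$
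be the value of the universal law at $\gamma\in H$. The character
$\chi(\gamma)=(\gamma^{(2)})^{(|H|+1)/2}$ has square $\gamma^{(2)}$.
Twisting the universal representation by $\delta_R\circ\chi^{-1}$
gives $\rho:H\to SL_2(V_2(R))$. Put $\zeta_i=\Theta(\rho(\gamma_i))$.
The substitution $\xi_i\mapsto\zeta_i$ is an equivariant homomorphism
$A\to V_2(R)$, and we claim that it kills each $h_i\kappa_0$.

Let $\mathfrak{m}\subset V_2(R)$ be the ideal of the trivial
representation. For each $j$ the substitution extends to
$\hat A\to V_2(R)/\mathfrak{m}^j$. By (\ref{sqrt}), the induced map on
$\mathcal{G}$ agrees with $\rho$ on the generators, hence everywhere.
So it sends $w_i$ to $1$, and $h_i\kappa_0$ vanishes modulo every
$\mathfrak{m}^j$. Thus the ideal of $V_2(R)$ generated by the entries
of the $h_i\kappa_0$ has closed $G$-stable support which misses the
trivial representation. As $H$ is a $p$-group, the trivial
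representation lies in every orbit closure. So this ideal is zero,
which proves the claim. Since $\det\kappa_0$ divides $u$, we obtain an
equivariant homomorphism $A/u\fh A\to V_2(R)$.

\emph{Part {\rm(i)}.} By means of $\Theta$, regard $C$ as a subring of
the ring of invariants of $m$ arbitrary matrices, which is
$\Gamma^2(F)^{ab}$. Compose the homomorphism
$F\to\Gamma^2(R)^{ab}\otimes R$,
$x_i\mapsto\chi(\gamma_i)^{-1}\otimes\gamma_i$, with the universal law.
This gives a homomorphism $\iota:C\to\Gamma^2(R)^{ab}$, and
$\delta_R(\iota(f))=f(\zeta)=0$. On the other hand, the formula
$\det(a+b)=\det a+\det b+\tr a\tr b-\tr(ab)$ shows that $\det:T\to C$
descends to a law $\bar T\to\bar C=C/(\fh+C_{>D})$. This law gives a
homomorphism $\Gamma^2(R)^{ab}\to\bar C$ which sends $\chi$ to $1$.
Its composition with $\iota$ is the projection $C\to\bar C$. So
$\iota(f)^N\neq0$.

\emph{Part {\rm(ii)}.} The element $g(\zeta)\in V_2(R)$ is invariant.
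Put $\bar A=A/(\fh A+A_{>D})$. The representation
$H\to\bar T^{\times}\to GL_2(\bar A)$ has determinant $1$, so it gives
a homomorphism $V_2(R)\to\bar A$ with $\zeta_i\mapsto\xi_i$. Its
determinant law factors through $\bar C$, so this homomorphism sends
the image of $\delta_R$ into the image of $C$. By Proposition
\ref{data}(ii), none of $g(\zeta),\dots,g(\zeta)^N$ lies in the image
of $\delta_R$.
\end{proof}

\end{document}
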